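\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\title{An exotic contact threefold of Fujiki class $\mathcal{C}$}
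\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compact K\"ahler contact manifolds have recently been classified: they are the adjoint varieties and the projectivised cotangent bundles. Frantzen and Peternell found no further examples among threefolds of Fujiki class $\mathcal C$ that are not rationally connected. We show that in the remaining, rationally connected case the list is incomplete, even up to bimeromorphic contact transformations. We construct a smooth rational Moishezon contact threefold with exactly two bimeromorphic contact self-maps, which is not equivalent to any K\"ahler contact manifold. It is a model of a quotient of $\PP^3$ by the symmetric group $S_5$. The proof combines a Noether--Fano inequality for contact structures with a resolution procedure based on flips of Legendrian curves.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} complex contact manifold, Moishezon manifold, Legendrian curves, birational rigidity, contact orbifold.\par}

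\tableofcontents

\section{Introduction}

A contact structure on a complex manifold $X$ of dimension $2n+1$ is described by a sequence of vector bundles
\begin{equation}\label{equ_contact}
 0\to F\to TX\xrightarrow{\theta}L\to 0,
\end{equation}
in which $L$ has rank one and $\theta\wedge(\ud\theta)^n$ has no zeroes. There are two classical sources of compact examples: the adjoint varieties of simple Lie algebras, and the projectivised cotangent bundles $\PP(T^*M)$. After \cite{KPSW,Dem,Liu} and the solution of the LeBrun--Salamon conjecture \cite{OAI,HLW}, these are known to be all the compact K\"ahler contact manifolds.

The next class to consider is the Fujiki class $\mathcal C$, consisting of the compact manifolds bimeromorphic to K\"ahler ones. A contact threefold in this class is a projectivised cotangent bundle if it is not rationally connected \cite{FP}, and a Moishezon contact threefold with $b_2=1$ is $\PP^3$ \cite{BP}. The rationally connected threefolds with $b_2\ge2$ are singled out as an open case by Buczy\'nski, G.~Kapustka and M.~Kapustka \cite[\S1]{BKK}.

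Call two contact manifolds \emph{equivalent} if some bimeromorphic map between them matches the contact distributions. We refer to such a map as a \emph{contact bimeromorphic map}. The weakest form in which the K\"ahler classification could extend to class $\mathcal C$ is that every contact manifold in this class is equivalent to a classical one. Our main result is that this fails.

\begin{thm}\label{thm_main}
There exists a compact complex contact manifold $X$ of dimension three with the following properties.
\begin{enumerate}
 \item\label{item_rational} As a complex manifold, $X$ is bimeromorphic to $\PP^3$. In particular, $X$ is Moishezon and rationally connected.
 \item\label{item_two} The group of contact bimeromorphic self-maps of $X$ has order two.
 \item\label{item_exotic} $X$ is equivalent neither to $\PP^3$, nor to $\PP(T^*M)$ for any compact complex surface $M$. It is not equivalent to any compact K\"ahler contact manifold.
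\end{enumerate}
\end{thm}

By \ref{item_rational}, no bimeromorphic invariant of the underlying manifold can detect this example.

We start from a singular variety. Let $W$ be the standard four-dimensional representation of $G=S_5$. The representation $W\oplus\operatorname{sgn}$ embeds $G$ in $SO_5(\CC)=PSp_4(\CC)$, the group of contact automorphisms of $\PP^3$. The quotient $X_0=\PP^3/G$ is a contact orbifold in the sense of Definition~\ref{def_orbifold}, and it is rational (Proposition~\ref{prop_rational}). Theorem~\ref{thm_main} follows from two statements about $X_0$.

\begin{thm}\label{thm_rigid}
No compact contact manifold equivalent to $X_0$ is a $\PP^1$-bundle over a surface. Every contact birational self-map of $X_0$ is biregular, and there are exactly two of them.
\end{thm}

This is proved in \S\ref{sect_NF}.

\begin{thm}\label{thm_smooth}
$X_0$ is equivalent to a compact contact manifold.
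\end{thm}

This is proved in \S\ref{sect_descent}. We do not classify all rationally connected contact threefolds, and we do not know whether similar examples exist in higher dimensions.

Section~\ref{sect_context} reviews earlier work, collects the results we quote and outlines the arguments. Section~\ref{sect_orbifolds} introduces three modifications of contact orbifolds. Section~\ref{sect_quotient} describes $X_0$. Sections~\ref{sect_rigidity} and~\ref{sect_smooth} are independent of each other, and contain the rigidity of $X_0$ and the construction of the smooth model.

\section{Background and method}\label{sect_context}

\subsection{Earlier work on contact threefolds}

The only classification result we use is the following.

\begin{thm}[{\cite{Ye,KPSW,Dem,BP}}]\label{thm_projective}
A projective contact manifold of dimension three is isomorphic to $\PP^3$ or to $\PP(T^*M)$ for a projective surface $M$.
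\end{thm}

Its history is explained in \cite[\S2.1]{BKK}. Bryant \cite{Bry} showed that $\PP^3$ and $\PP(T^*\PP^2)$ are equivalent, and used this to write down Legendrian curves in $\PP^3$. Birational maps of surfaces lift to their projectivised cotangent bundles. Hence all rationally connected projective contact threefolds are equivalent to $\PP^3$, and their groups of contact birational self-maps contain the plane Cremona group. This should be compared with Theorem~\ref{thm_main}\ref{item_two}.

\subsection{Results quoted from the literature}\label{sect_tools}

For a divisorial valuation $v$ on $\PP^3$ with value group $\ZZ$, let $A(v)$ be its log discrepancy. Let $\cH\subset|\cO_{\PP^3}(d)|$ be a linear system and $c>0$. The multiplier ideal $\cJ(c\cH)$ consists of the functions $f$ such that $v(f)>c\,v(\cH)-A(v)$ for all such $v$. It is right continuous in $c$ and jumps along a discrete set of rational numbers. It is radical wherever $(\PP^3,c\cH)$ is log canonical. See \cite[Ch.~9]{Laz}. We need the following theorems.

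\begin{itemize}
 \item \emph{Nadel vanishing} \cite[\S9.4]{Laz}. If $j+4>cd$, then $H^i(\cJ(c\cH)\otimes\cO(j))=0$ for $i>0$.
 \item \emph{Corti's inequality} \cite[Thm~3.1]{Cor}. If $\cH$ has no fixed components and $\cJ(c\cH)$ vanishes along a curve, then this curve has multiplicity at least $4/c^2$ in the intersection of two general members of $\cH$.
 \item \emph{Grauert's criterion} \cite[\S3]{Gra}. A connected compact analytic subset of a complex space can be contracted to a point if it is the zero set of a coherent ideal whose conormal sheaf is ample.
 \item \emph{The Fujiki--Nakano theorem} \cite{Nak,FN}. Suppose that a smooth divisor in a complex manifold is a $\PP^1$-bundle, and its normal bundle has degree $-1$ on the fibres. Then these fibres can be contracted, and the result is a complex manifold.
 \item \emph{The Iskovskikh--Manin criterion} \cite{Isk}. A smooth projective geometrically rational surface over a perfect field is rational over that field, provided it has a rational point and $K^2\ge5$.
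\end{itemize}

\subsection{Outline of the arguments}

The variety $X_0$ is rational, so it is not rigid in the usual sense. However, only special valuations can appear as divisors on an equivalent contact manifold: their discrepancy is determined by the vanishing order of the contact form. We show that none of these is a maximal singularity of a mobile linear system. Most of them are excluded by applying Nadel vanishing to a $G$-invariant multiplier ideal, a technique of Cheltsov and Shramov \cite{CS}. The others turn out to be monomial, and we exclude them by intersecting with monomial Legendrian curves.

For the smooth model we use weighted blow-ups that preserve the contact structure. Each of them creates new singularities, so they are not enough. We combine them with flips of Legendrian curves, whose local models come from variation of GIT quotients \cite{Tha}. Since projectivity is not required, any Legendrian rational curve with the right degree and isotropy can be flipped. We produce many such curves from an equivariant form of Bryant's formula. The flips lower the orders of the isotropy groups until the singular locus is a disjoint union of rational curves of sufficiently large degree. These are then removed one at a time.

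\section{Contact orbifolds}\label{sect_orbifolds}

\subsection{Types of points}

\begin{defin}\label{def_orbifold}
A \emph{contact orbifold} is a normal complex space $X$ of dimension three, with a contact structure on its smooth locus, such that every point has a chart $U/\mu_r$ of the following kind. The set $U$ is a neighbourhood of $0\in\CC^3$, the contact structure is induced by an invariant one on $U$, and $\mu_r$ acts faithfully on the fibre $L_0$.

Normalise the action on $L_0$ to have weight $1$. The weights on $F_0$ are then $b$ and $1-b$ for some $b\in\ZZ/r$, and we say that the point has \emph{type} $[r;b]=[r;1-b]$.
\end{defin}

In particular $[r;0]=[r;1]$ and $[r;2]=[r;r-1]$. By the equivariant Darboux theorem, a chart has coordinates $x,y,z$ which are eigenfunctions and in which the contact form is $\ud z-y\,\ud x$. After rescaling and adding a multiple of $xy$ to $z$, it can also be written as $\ud z+\alpha x\,\ud y-\beta y\,\ud x$, for any $\alpha,\beta$ with $\alpha+\beta\ne0$. We regard $L$ as an orbifold line bundle, so that degrees $L\cdot C$ are rational numbers. We have $K_X=-2L$. Equivalence of contact orbifolds is defined as for manifolds.

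A point is \emph{special} if its type is not of the form $[a;0]$. Special points are isolated. A \emph{singular curve} $\Lambda$ is a one-dimensional component of $\Sing X$. Its general point has type $[a;0]$ for some $a\ge2$, called the \emph{order} of $\Lambda$. For compact $\Lambda$ we put
\[
 m(\Lambda)=a\,(L\cdot\Lambda).
\]
We say that $\Lambda$ is \emph{long} if $m(\Lambda)\ge a-1$, and \emph{clean} if it contains no special points. A clean singular curve is smooth and Legendrian, it is a connected component of $\Sing X$, and $m(\Lambda)$ is an integer.

\begin{lemma}\label{lem_hartogs}
A contact structure defined outside an analytic subset of codimension at least two in a complex manifold extends to the whole manifold.
\end{lemma}

\begin{proof}
In local coordinates, the ratios of the coefficients of the contact form extend as meromorphic functions. So the distribution is locally the kernel of a holomorphic form $\theta$ without zeroes in codimension one. The top form $\theta\wedge(\ud\theta)^n$ has no zeroes in codimension one, hence none at all.
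\end{proof}

Let $\widehat X$ be the complement of the zero section in $L^{-1}\subset T^*X$. It is a manifold, because the isotropy groups act faithfully on $L$. It carries a $\CC^*$-action and a symplectic form of weight one, and sections of $L^j$ are functions of weight $j$ on $\widehat X$.

An \emph{orbicurve} $C\subset X$ is an irreducible compact curve whose preimage in each chart is smooth. If $C$ is Legendrian, then its preimage $\widehat C\subset\widehat X$ is Lagrangian, so the normal bundle of $\widehat C$ is its cotangent bundle. On $C$ this gives the well known isomorphism with the jet bundle
\begin{equation}\label{equ_jet}
 N_{C\subset X}\simeq J^1(L|_C).
\end{equation}

\subsection{Blow-ups}

Let $\alpha\ge0$ and $\beta\ge1$ be coprime, and put $\sigma=\alpha+\beta$. Consider a chart on which a generator of $\mu_r$ acts with weights $(\alpha,\beta,\sigma)$, with $\theta=\ud z+\alpha x\,\ud y-\beta y\,\ud x$. The \emph{blow-up of type $(r;\alpha,\beta)$} is the weighted blow-up with weights $\frac1r(\alpha,\beta,\sigma+r)$. It is given by the substitution
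\[
 x=u^{\alpha/r}x',\qquad y=u^{\beta/r}y',\qquad z=u^{1+\sigma/r}z'.
\]
Here $(u,x',y',z')$ is taken modulo the action of $\CC^*$ with weights $(-r,\alpha,\beta,\sigma+r)$, and the coordinates of positive weight do not all vanish. We have $\theta=u^{\sigma/r}\theta'$, where
\begin{equation}\label{equ_blowup}
 \theta'=u\,\ud z'+\left(1+\tfrac{\sigma}{r}\right)z'\,\ud u+\alpha x'\,\ud y'-\beta y'\,\ud x'.
\end{equation}
The form $\theta'$ has weight $\sigma$ and vanishes on the $\CC^*$-orbits, and $\ud\theta'$ is symplectic. So $\theta'$ restricts to a contact form on every slice to the action. Since $\sigma$ is prime to $\alpha$, $\beta$ and $\sigma+r$, the blow-up is a contact orbifold.

If $\alpha>0$, the centre is a point and the exceptional divisor is $\PP(\alpha,\beta,\sigma+r)$. At its $z'$-vertex the group $\mu_{\sigma+r}$ acts on $F$ with weights $(\alpha,\beta)$. At the other two vertices the weights on $F$ are $(-r,\sigma+r)$. The weight on $L$ is always $\sigma$. Dividing by $\sigma$ gives the following table.
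\begin{equation}\label{tab_blowups}
\begin{array}{c|c|c}
 (r;\alpha,\beta)&\text{centre}&\text{special points created}\\ \hline
 (1;1,1)&\text{smooth}&[3;2]\\
 (1;1,3)&\text{smooth}&[5;2],\ [3;2]\\
 (3;1,1)&[3;2]&[5;3]\\
 (2;1,2)&[2;0]&[5;2]\\
 (4;1,2)&[4;2]&[7;3]\\
 (5;1,2)&[5;2]&[8;3]
\end{array}
\end{equation}
Only the last of these creates a singular curve. It is the rational curve $\{u=x'=0\}$, of order two.

For $\alpha=0$ the centre is a curve. Let $\Lambda$ be a compact clean singular curve of order $a$. We also allow a Legendrian orbicurve in the smooth locus, with $a=1$. Locally $\Lambda=\{y=z=0\}$ and $\theta=\ud z-y\,\ud x$. If $\theta$ is replaced by $f\theta$, the new coordinate $z$ has the form $f_1z+f_2y^{a+1}$ with $f_1|_\Lambda=f|_\Lambda$. Indeed, it is an eigenfunction of the same weight as $z$, whose differential along $\Lambda$ is $f\,\ud z$. Hence the local blow-ups of type $(a;0,1)$ glue. We call the result the \emph{blow-up of $\Lambda$}.

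\begin{lemma}\label{lem_curve_blowup}
The blow-up of $\Lambda$ has the following properties.
\begin{enumerate}
 \item\label{item_m} Its singular locus over $\Lambda$ is a clean curve $\Lambda'\simeq\Lambda$ of order $a+1$, and $m(\Lambda')=m(\Lambda)$.
 \item\label{item_lower} Let $a=1$, and let $C$ be a Legendrian orbicurve meeting $\Lambda$ in one point, with a different tangent. Then the strict transform of $C$ is a Legendrian orbicurve disjoint from $\Lambda'$, of degree $L\cdot C-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chart $y'=1$ is smooth. In the chart $z'=1$ the group $\mu_{a+1}$ acts on $(x,y',u)$ with weights $(0,1,1)$, so $\Lambda'=\{y'=u=0\}$. In this chart $(\theta')^{a+1}=\theta^{a+1}/z$. The transition functions above show that $L^{a+1}|_{\Lambda'}\simeq L^a|_\Lambda$, which proves \ref{item_m}.

In \ref{item_lower}, the function $y$ is a parameter on $C$ and $z=O(y^2)$. So the strict transform lies in the chart $y'=1$ and is transversal to $\{u=0\}$. Its degree drops by one because $\theta=u\theta'$.
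\end{proof}

\subsection{Flips}

Let $r,b\ge2$ be coprime. We write $\PP(r,b)$ for the weighted projective line, regarded as an orbifold.

\begin{prop}\label{prop_flip}
Let $X$ be a compact contact orbifold, and let $C\simeq\PP(r,b)$ be a Legendrian orbicurve with $L|_C\simeq\cO(1)$. Then there is an equivalent compact contact orbifold $X^-$, containing a curve $C^-\simeq\PP(r-1,b-1)$, such that $X^-\setminus C^-=X\setminus C$. The two vertices of $C^-$ have types $[r-1;b]$ and $[b-1;r]$. For every singular curve $\Lambda\subset X$ meeting $C$, the number $m(\Lambda)$ strictly increases.
\end{prop}

\begin{proof}
Let $\CC^*$ act on $\CC^4$ with weights $(r,b,1-r,1-b)$ on the coordinates $(z_1,z_2,w_1,w_2)$. Put
\[
 M^+=\{z\ne0\}/\CC^*,\qquad M^-=\{w\ne0\}/\CC^*.
\]
Both spaces map properly to the affine quotient. These maps contract $\{w=0\}$, respectively $\{z=0\}$, to the vertex and are isomorphisms elsewhere. We first identify a neighbourhood of $C$ with a neighbourhood of $\{w=0\}\subset M^+$.

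We have $\widehat C=\CC^2\setminus0$, with coordinates $z_1,z_2$ of weights $r,b$. Contracting the symplectic form with $\partial/\partial z_1$ and $\partial/\partial z_2$ gives a conormal frame $w_1,w_2$ of weights $1-r,1-b$. Thus the conormal bundle of $C$ is $N^*=\cO(r-1)\oplus\cO(b-1)$. The obstructions to extending these four sections to higher infinitesimal neighbourhoods lie in the groups $H^1(\Sym^kN^*\otimes\cO(j))$, for $j\in\{r,b,1-r,1-b\}$. These vanish, since $H^1(\PP(r,b),\cO(i))=0$ for $i>-r-b$.

For large $k$, consider the ideal of functions on $X$ that vanish to order $k$ along $C$ in the charts. Its conormal sheaf, restricted to $C$ and taken modulo torsion, is the direct image of $\Sym^kN^*$ on the underlying $\PP^1$. This is ample, so $C$ is contractible by Grauert's criterion. By the theorem on formal functions, our four formal sections can be approximated to any order by holomorphic sections near $C$. These define an equivariant map from a neighbourhood of $\widehat C$ to $\CC^4$. It maps $\widehat C$ isomorphically onto $(\CC^2\setminus0)\times0$ and is a local isomorphism along $\widehat C$. As $C$ is compact, we obtain the required identification, and under it $L=\cO(1)$.

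Now replace this neighbourhood by the corresponding open subset of $M^-$. The contact structure extends to the new charts by Lemma~\ref{lem_hartogs}, and so does the isomorphism $L\simeq\cO(1)$. At the $w_1$-vertex, $\mu_{r-1}$ acts on the chart with weights $(1,b,1-b)$ and on $L$ with weight one. So the type is $[r-1;b]$. The other vertex is symmetric.

Up to this symmetry, a singular curve meeting $C$ is locally $\{z_2=w_1=0\}$. Along it, $L^{r(b-1)}$ is generated by $z_1^{b-1}$ in $M^+$ and by $w_2^{-r}$ in $M^-$. The ratio $z_1^{b-1}w_2^r$ vanishes at the point over the vertex. Hence the degree of $L$ increases.
\end{proof}

\subsection{Removing a singular curve}

\begin{prop}\label{prop_removal}
Let $\Lambda$ be a clean, long, rational singular curve in a compact contact orbifold $X$. Then there is an equivalent compact contact orbifold $X'\supset X\setminus\Lambda$ with $\Sing X'=\Sing X\setminus\Lambda$.
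\end{prop}

\begin{proof}
Put $m=m(\Lambda)\ge1$. By repeated use of Lemma~\ref{lem_curve_blowup}\ref{item_m}, we may assume that the order of $\Lambda$ is $a=m+1$. Let $N$ be the normal bundle of $\Lambda$. By \eqref{equ_jet}, $N\otimes L^{-1}$ descends to $\PP^1$ as an extension of $\cO$ by $\cO(-2)$. Its class is the Atiyah class of $L|_\Lambda$, which is nonzero since $m\ne0$. Hence $N=R\oplus R$ for an orbifold line bundle $R$ of degree $m/a-1=-1/a$.

Take the ordinary blow-up of $\{y=z=0\}$ in each chart. On it $\mu_a$ acts by reflections, so the quotient is smooth. The exceptional divisor is $\PP(N)=\Lambda\times\PP^1$, and its normal bundle is the $a$-th power of the tautological bundle. On the curves $\Lambda\times\{\text{point}\}$ this has degree $a\deg R=-1$. Contract these curves by the Fujiki--Nakano theorem. The result is smooth along the image of the divisor. This image is a curve, so the contact structure extends over it by Lemma~\ref{lem_hartogs}.
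\end{proof}

\section{The quotient by the symmetric group}\label{sect_quotient}

\begin{setting}\label{sett_group}
Let $G=S_5$ act on $\CC^5=W\oplus\CC\varepsilon$, where $W$ consists of the vectors $\sum x_ie_i$ with $x_1+\dots+x_5=0$, and $\varepsilon$ spans the sign representation. Let $V=\CC^4$ be the spin representation, let $\widetilde G\subset Sp(V)$ be the preimage of $G$, and put $\PP^3=\PP(V)$ and $X_0=\PP^3/G$.

The half-spin representations of $W$ give a decomposition $V=V_1\oplus V_2$ into symplectic planes. They are preserved by $A_5$ and exchanged by odd permutations. We write $\ell_i=\PP(V_i)$ and $\ell=\ell_1\cup\ell_2$.
\end{setting}

The lines $\ell_i$ are transversal to the contact distribution. As a representation of $A_5$, the product $V_1\otimes V_2=W$ is irreducible. So $V_1$ and $V_2$ are the two distinct two-dimensional irreducible representations of the binary icosahedral group. In particular, each $A_5$-orbit on $\ell_i$ has at least $12$ points.

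\subsection{Fixed points}

If $g\in G$ rotates two orthogonal planes through angles $\phi_1,\phi_2$, then a lift $\tilde g$ has eigenvalues $e^{i(\pm\phi_1\pm\phi_2)/2}$ on $V$. At a fixed point, $g$ acts on $F$ with eigenvalues $e^{\pm i\phi_1}$ and $e^{\pm i\phi_2}$ for some choice of signs, and on $L$ by their product. The nontrivial conjugacy classes are as follows.
\begin{equation}\label{tab_group}
\begin{array}{c|c|c|c|c}
 g&(\phi_1,\phi_2)&\text{fixed locus}&\text{type}&\nu\\ \hline
 (12)&(\pi,0)&\text{two lines}&[2;0]&(34)\\
 (12)(34)&(\pi,0)&\text{two lines}&[2;0]&(12)\\
 (123)&(2\pi/3,0)&\text{two lines}&[3;0]&(12)\\
 (1234)&(\pi/2,\pi)&\text{four points}&[4;2]&(13)\\
 (12345)&(2\pi/5,4\pi/5)&\text{four points}&[5;2]&(25)(34)\\
 (123)(45)&(2\pi/3,\pi)&\text{four points}&[6;3]&(12)
\end{array}
\end{equation}
The fourth column is the type of the fixed points in $\PP^3/\langle g\rangle$. The element $\nu$ in the last column acts as a reflection on each rotation plane of $g$ with nonzero angle. For example, the plane of $(12)$ is spanned by $e_1-e_2$ and $\varepsilon$, and $(34)$ fixes the first vector and negates the second.

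\begin{lemma}\label{lem_group}
In Setting~\ref{sett_group} the following hold.
\begin{enumerate}
 \item\label{item_cyclic} All stabilisers of points of $\PP^3$ are cyclic, and $X_0$ is a contact orbifold. Every $G$-orbit has at least $20$ points.
 \item\label{item_distinct} At a fixed point of $g\ne1$, the two eigenvalues of $g$ on $F$ are distinct.
 \item\label{item_weyl} Every $\tilde g\in\widetilde G$ is conjugate in $\widetilde G$ to its inverse.
 \item\label{item_five} The fixed points of a $5$-cycle lie on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{tab_group}, each $g\ne1$ acts nontrivially on $L$ at its fixed points. So stabilisers embed in $\CC^*$, and have order at most six. This gives \ref{item_cyclic}, and \ref{item_distinct} is read off from the angles. Conjugation by $\nu$ inverts the torus of rotations in the planes with nonzero angle. Hence it inverts the corresponding torus in $Sp(V)$, which gives \ref{item_weyl}. Finally, a $5$-cycle has two fixed points on each $\ell_i$, and four in total.
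\end{proof}

\subsection{Rationality}

\begin{prop}\label{prop_rational}
The variety $X_0$ is rational.
\end{prop}

\begin{proof}
The projections to $\ell_1$ and $\ell_2$ make $\PP^3$ birational to $\PP(\cO(-1,0)\oplus\cO(0,-1))$ over the quadric $Q=\ell_1\times\ell_2$. The group $\widetilde G$ acts on this vector bundle, with $-1$ acting by $-1$. So $\CC(X_0)$ is the function field of a conic over $\CC(Q)^G$, whose Brauer class comes from the class of $\widetilde G$ in $H^2(G,\mu_2)$.

The quadric $Q$ is $\{\sum x_i^2=0\}\subset\PP(W)$. After a unique rescaling, the coordinates of its general point are the roots of a polynomial $x^5+t(x^2+x+\lambda)$. Hence $\CC(Q)^G=k(t)$ with $k=\CC(\lambda)$. The resulting $G$-cover of $\PP^1_k$ has inertia of order five at $t=0$ and of order three at $t=\infty$. By the Hurwitz formula for $t=-x^5/(x^2+x+\lambda)$, it has at most two further geometric branch points.

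Where the inertia group $I$ has odd order, the decomposition group $D$ satisfies $H^2(D,\mu_2)=H^2(D/I,\mu_2)$, so the Brauer class is unramified. Thus our conic extends to a conic bundle over $\PP^1_k$ with smooth total space and at most two singular geometric fibres. This surface has $K^2\ge6$, and it has a $k$-point by Tsen's theorem. By the Iskovskikh--Manin criterion it is rational over $k$.
\end{proof}

\section{Rigidity of the contact structure}\label{sect_rigidity}

In this section $\cH\subset|\cO_{\PP^3}(d)|$, with $d>0$, denotes a $G$-invariant linear system without fixed components.

\subsection{Invariant multiplier ideals}

\begin{lemma}\label{lem_multiplier}
For $c<6/d$ the ideal $\cJ(c\cH)$ contains the ideal $\cI_\ell$ of $\ell$. Consequently, every divisorial valuation $v$ satisfies
\begin{equation}\label{equ_multiplier}
 \tfrac6d\,v(\cH)\le A(v)+v(\cI_\ell).
\end{equation}
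\end{lemma}

\begin{proof}
Suppose that the inclusion fails, and take the smallest $c<6/d$ for which it does. Let $Z$ be the subscheme defined by $\cJ=\cJ(c\cH)$. By the minimality of $c$, the pair is log canonical outside $\ell$, so $Z$ is reduced there.

The space of quadrics is the sum of two irreducible representations of $G$:
\[
 H^0(\cO(2))=(V_1^*\otimes V_2^*)\oplus(\Sym^2V_1^*\oplus\Sym^2V_2^*).
\]
The first summand generates $\cI_\ell$, and the second has no base points. Since $\cJ\not\supset\cI_\ell$, we get $H^0(\cJ(2))=0$. Nadel vanishing now yields
\begin{equation}\label{equ_ten}
 H^0(\cO_Z(2))\simeq H^0(\cO(2)),\qquad H^1(\cO_Z(2))=0.
\end{equation}
As $h^0(\cO_Z(2))=10$ and orbits have at least $20$ points, $Z$ has no isolated or embedded points.

Let $C$ be the union of the components of $Z$ other than $\ell_1$ and $\ell_2$. If $C$ were empty, then $Z$ would consist of two disjoint pieces exchanged by odd permutations. So $H^0(\cO_Z(2))$ would have an $A_5$-subrepresentation of dimension five. This is impossible, because its irreducible $A_5$-summands have dimensions $4,3,3$. Hence $C\ne\emptyset$.

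Corti's inequality gives $d^2\ge(4/c^2)\deg C$, so $\deg C\le8$. If $C$ met $\ell_i$, it would meet a general plane through $\ell_i$ in at least $12$ points. Therefore $C$ is disjoint from $\ell$, and it is a reduced, open and closed subscheme of $Z$. Neither summand of $H^0(\cO(2))$ vanishes on $C$, so $C$ lies on no quadric. Together with \eqref{equ_ten} this gives $\chi(\cO_C(2))=10$.

By Lemma~\ref{lem_group}\ref{item_five}, a $5$-cycle acts freely on $C$. Its action lifts to $\cO(1)$, so every $G$-invariant subcurve of $C$ has degree divisible by five. Thus $\deg C=5$ and $\chi(\cO_C)=0$, and $C$ is either irreducible or a union of five lines. A reduced quintic curve has at most ten singular points, so $C$ is smooth by Lemma~\ref{lem_group}\ref{item_cyclic}. It follows that $C$ is an elliptic curve. The group $G$ acts on it faithfully, since stabilisers are cyclic. But finite automorphism groups of elliptic curves are solvable, a contradiction.

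The inclusion gives $v(\cI_\ell)>c\,v(\cH)-A(v)$ for all $c<6/d$, and \eqref{equ_multiplier} follows.
\end{proof}

\subsection{Contact valuations}

\begin{setting}\label{sett_valuation}
Let $X$ be a compact contact orbifold with a contact bimeromorphic map to $X_0$. Let $E\subset X$ be a prime divisor which is not the transform of a divisor on $X_0$. Choose a valuation $v$ of $\CC(\PP^3)$ over $\ord_E$, with value group $\ZZ$, and let $e$ be its ramification index. Near a general point of $E$, the covering is obtained by extracting an $e$-th root $s$ of a local equation of $E$. Let $g\in G$ be the generator of the inertia group with $g^*s=\zeta s$, where $\zeta=e^{2\pi i/e}$.

Pick a point of the centre of $v$ in $\PP^3$. It is fixed by $g$. A symplectic eigenbasis gives affine coordinates $x,y,z$ centred at this point, with contact form $\theta=\ud z+x\,\ud y-y\,\ud x$, such that
\[
 g^*x=\zeta^\alpha x,\qquad g^*y=\zeta^\beta y,\qquad g^*z=\zeta^{\sigma}z,
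\]
where $0\le\alpha\le\beta<e$ and $\sigma=\alpha+\beta$. Define $k$ by $\theta=s^k\cdot(\text{unit})\cdot\theta_X$, where $\theta_X$ is a contact form on $X$ near a general point of $E$.
\end{setting}

A contact distribution on a threefold has no integral surfaces, so $\theta_X$ restricts to a nonzero form on $E$. In particular $k\ge0$, and there is a Legendrian arc transversal to $E$ at a general point. It lifts to a Legendrian arc $\gamma_v$ in $\PP^3$ with $\gamma_v(\zeta s)=g\gamma_v(s)$. The order of any given function along a general such arc is its value under $v$.

The form $\theta\wedge\ud\theta$ equals $s^{2k}\theta_X\wedge\ud\theta_X$ up to a unit, and $\theta_X$ is $g$-invariant. Hence
\begin{equation}\label{equ_discrepancy}
 A(v)=2k+e,\qquad k\equiv\sigma\pmod e.
\end{equation}
By Lemma~\ref{lem_group}, $\sigma$ is prime to $e$. So $k=0$ would force $e=1$ and $A(v)=1$, which is impossible for an exceptional valuation. Thus $k\ge1$. It follows that $\theta$ restricts to zero on the centre of $v$, and the centre is not one of the lines $\ell_i$.

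\begin{prop}\label{prop_inequality}
In Setting~\ref{sett_valuation} we have $2v(\cH)\le dk$.
\end{prop}

\begin{proof}
If $k\ge e+v(\cI_\ell)$, then \eqref{equ_multiplier} and \eqref{equ_discrepancy} give $\frac6d v(\cH)\le3k$, as required. From now on assume that $k<e+v(\cI_\ell)$.

\emph{Step 1: $e>1$ and $k=\sigma$.} If the centre is a curve, then $v(\cI_\ell)=0$ and $1\le k<e$. The centre is a line fixed by $g$, so $\alpha=0$, and $k=\sigma$ by the congruence in \eqref{equ_discrepancy}.

Suppose that the centre is a point. Along $\gamma_v$ we have $\ud z=y\,\ud x-x\,\ud y$, so $v(z)\ge v(x)+v(y)$. Hence $\theta$ is $s^{v(x)+v(y)}$ times a form with at most logarithmic poles along $\{s=0\}$. Since $\theta_X|_E\ne0$, we get $k\ge v(x)+v(y)$. Also $v(\cI_\ell)\le\min(v(x),v(y))$. Indeed, if $\ell$ passes through the centre, then it is transversal to $F$, so $\cI_\ell$ and $z$ together generate the maximal ideal. Our assumption now gives
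\[
 v(x)+v(y)\le k<e+\min(v(x),v(y)).
\]
Therefore $0<v(x),v(y)<e$, so $v(x)=\alpha$ and $v(y)=\beta$. Then $\sigma\le k<\sigma+e$, and again $k=\sigma$.

\emph{Step 2: $v$ is monomial.} By Lemma~\ref{lem_group}\ref{item_distinct}, the number $\kappa=(\beta-\alpha)/\sigma$ is nonzero. With $z_1=z+\kappa xy$ we have
\[
 \theta=\ud z_1+\tfrac2\sigma(\alpha x\,\ud y-\beta y\,\ud x).
\]
Let $\gamma$ be any Legendrian arc in the affine chart with $\gamma(\zeta s)=g\gamma(s)$. Along $\gamma$ we have $x=s^\alpha(x_0+O(s^e))$ and $y=s^\beta(y_0+O(s^e))$. The leading terms cancel in $\alpha x\,\ud y-\beta y\,\ud x$, and $z_1$ vanishes at $\gamma(0)$. So
\begin{equation}\label{equ_orders}
 \ord_\gamma x\ge\alpha,\qquad\ord_\gamma y\ge\beta,\qquad\ord_\gamma z_1\ge\sigma+e.
\end{equation}
Applied to $\gamma_v$, this gives $v(xyz_1)\ge2\sigma+e=A(v)$. Thus $v$ is a log canonical place of the normal crossing divisor $\{xyz_1=0\}$. Hence it is the monomial valuation with weights $(\alpha,\beta,\sigma+e)$ in $x,y,z_1$. By \eqref{equ_orders}, every member of $\cH$ vanishes to order at least $v(\cH)$ along every arc $\gamma$ as above.

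\emph{Step 3: test curves.} In the homogeneous coordinates $[1:x:y:z]$, consider the Legendrian maps of degree $\sigma$
\[
 \gamma_\lambda\colon\PP^1\to\PP^3,\qquad\gamma_\lambda(s)=[1:\lambda s^\alpha:s^\beta:-\kappa\lambda s^\sigma],\qquad\lambda\in\CC^*.
\]
They satisfy $\gamma_\lambda(\zeta s)=g\gamma_\lambda(s)$. They sweep out the surface $\{z_1=0\}$, so a general one does not lie in the base locus of $\cH$. By Step~2, the members of $\cH$ vanish to order at least $v(\cH)$ at $s=0$.

The points $\gamma_\lambda(0)$ and $\gamma_\lambda(\infty)$ lie in eigenspaces of $\tilde g$ with mutually inverse eigenvalues. By Lemma~\ref{lem_group}\ref{item_weyl}, some $\nu\in G$ inverts $g$ and exchanges these eigenspaces. So $\gamma(s)=\nu\gamma_\lambda(1/s)$ satisfies $\gamma(\zeta s)=g\gamma(s)$, and is centred on the component of the fixed locus through the origin. If $\alpha>0$, this component is the origin. If $\alpha=0$, it is a line, along which $\gamma(0)$ moves with $\lambda$. In both cases, for general $\lambda$, the arc $\gamma$ lies in the affine chart and Step~2 applies to it. Since $\cH$ is $\nu$-invariant, its members vanish to order at least $v(\cH)$ also at $s=\infty$. Therefore $2v(\cH)\le d\sigma=dk$.
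\end{proof}

\subsection{The Noether--Fano argument}\label{sect_NF}

\begin{cor}\label{cor_NF}
Let $X$ be as in Setting~\ref{sett_valuation}, and let $\cM$ be a linear system of positive dimension on $X$ without fixed components. Let $\cH$ be its transform on $\PP^3$, of degree $d$. Then $K_X+\frac4d\cM$ is $\QQ$-linearly equivalent to an effective divisor.
\end{cor}

\begin{proof}
The map $\PP^3\to X_0$ is unramified in codimension one. So the transform $\cM_0$ of $\cM$ on $X_0$ satisfies $K_{X_0}+\frac4d\cM_0\sim_\QQ0$. Hence $K_X+\frac4d\cM\sim_\QQ\sum a_EE$, where $E$ runs through the divisors of Setting~\ref{sett_valuation} and $a_E$ is the discrepancy of $(X_0,\frac4d\cM_0)$ along $E$. By \eqref{equ_discrepancy} and Proposition~\ref{prop_inequality},
\[
 a_E=\tfrac1e\left(A(v)-\tfrac4d\,v(\cH)\right)-1=\tfrac1e\left(2k-\tfrac4d\,v(\cH)\right)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
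Suppose that $X$ is equivalent to $X_0$ and is a $\PP^1$-bundle over a surface. This surface is smooth and Moishezon, hence projective. Let $\cM$ be the pullback of a very ample system. Then $K_X+\frac4d\cM$ has degree $-2$ on the fibres, contradicting Corollary~\ref{cor_NF}.

Now let $\chi$ be a contact birational self-map of $X_0$. Apply the corollary to $X=X_0$ and a very ample system $\cM=|hL|$, with $\cH$ its transform under $\PP^3\to X_0\stackrel{\chi}{\dashrightarrow}X_0$. Since $K_{X_0}=-2L$, we get $d\le2h$. Three general members of $\cM$ meet in $8h^3/120$ points. So three general members of $\cH$ meet in $8h^3\ge d^3$ isolated points outside the base locus. By the refined B\'ezout theorem \cite[Ex.~12.3.1]{Ful}, their intersection has no other components. Thus $\cH$ has no base points. So $\chi$ is a finite birational morphism, that is, an automorphism.

The universal cover of the smooth locus of $X_0$ is the complement of finitely many lines and points in $\PP^3$. Hence $\chi$ lifts to a contact automorphism of $\PP^3$ normalising $G$. All automorphisms of $S_5$ are inner and its centre is trivial, so the normaliser of $G$ in $SO_5(\CC)$ is the product of $G$ and its centraliser. By Schur's lemma the centraliser is $\{\pm\mathrm{id}_W\oplus1\}$, of order two.
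\end{proof}

\section{The smooth model}\label{sect_smooth}

\subsection{The preparation}

We first modify $X_0$ over its singular locus. The purpose is to separate the singular curves and to create divisors over which the covering by $\PP^3$ ramifies.

Let $\Lambda_2,\Lambda_3\subset X_0$ be the images of the lines fixed by transpositions and by $3$-cycles, respectively. By \eqref{tab_group}, their only special points are the points of type $[6;3]$, where they cross. At such a point $\theta=\ud z-y\,\ud x$, and $\mu_3$ and $\mu_2$ act with weights $(0,1,1)$ and $(1,0,1)$. We perform three operations.

\medskip
\emph{(a) Blow up $\Lambda_3$.} At a crossing point this means the quotient of the blow-up of type $(3;0,1)$ by $\mu_2$, which acts by $(u,x,y',z')\mapsto(u,-x,y',-z')$. Two singular points lie over the crossing. At the $z'$-vertex, $\mu_8$ acts on $(x,y',u)$ with weights $(4,1,5)$ and on $L$ with weight $5$, so the type is $[8;5]$. The $y'$-vertex has type $[2;0]$ and lies on the strict transform of $\Lambda_2$. The latter is now clean.

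\medskip
\emph{(b) Blow up three points.} Apply the blow-ups of types $(4;1,2)$ and $(5;1,2)$ to a point of type $[4;2]$ and a point of type $[5;2]$. Over the exceptional divisors $E_4$ and $E_5$, the covering by $\PP^3$ has ramification indices four and five.

Then apply the blow-up of type $(2;1,2)$ to one of the $y'$-vertices from (a). By \eqref{equ_blowup} we may use $z'$ and $u$, in this order, as the first two Darboux coordinates. Along the exceptional divisor $E_6$ we have $\ord z'=\frac12$ and $\ord u=1$. In the original chart, $z'=z/y^4$ and $u=y^3$. So the ramification index over $E_6$ is six.

\medskip
\emph{(c) Blow up $\Lambda_2$, and then blow up the resulting curve of order three.} At a general point of $\Lambda_2$, the first blow-up has the chart $y=u^{1/2}y'$, $z=u^{3/2}$. The second exceptional divisor $E'$ has $\ord y'=\frac13$ and $\ord u=\frac43$. So it is monomial in the original chart, with $\ord y=1$ and $\ord z=2$. Thus the blow-up in $\PP^3$ (with $a=1$) of a line fixed by a transposition has an exceptional divisor lying over $E'$, and there is no ramification along it.

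\medskip
Call the resulting contact orbifold $X_1$. Its singular curves are rational, of order two or four. By \eqref{tab_blowups}, its special points have types $[8;5]$, $[8;3]$, $[7;3]$, $[5;2]$ and $[4;2]$.

\begin{setting}\label{sett_admissible}
For each $g\in G$ fix a $g$-invariant Legendrian line $\Pi_g\subset\PP^3$. If $g$ has order six, take a line fixed pointwise by the transposition $g^3$. Otherwise take a line whose general point has trivial stabiliser, and call its image in $X_1$ a \emph{marked curve}.

A compact contact orbifold $X$ is \emph{admissible} if it comes with a contact bimeromorphic map $X_1\dashrightarrow X$ which is an open embedding outside a closed analytic subset of dimension at most one, containing no marked curve. A point of $X$ is \emph{free} if $X\dashrightarrow X_0$ is holomorphic near it and takes it to a smooth point.
\end{setting}

Such lines $\Pi_g$ exist. If $g$ has order at most three, there are infinitely many invariant Legendrian lines. If $g$ has order four or five, take the line through a fixed point in an eigendirection of $F$ on which $\langle g\rangle$ acts faithfully. Admissibility is preserved by all modifications from Section~\ref{sect_orbifolds} whose centre is not a marked curve.

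\subsection{Legendrian curves through two points}

\begin{prop}\label{prop_curves}
Let $X$ be admissible. Let $Z\subset X$ be a closed analytic subset of dimension at most one which contains $\Sing X$ and no marked curve. Take distinct points $P,P'\in X$ with $P'$ free. In the chart at each of them, choose an invariant line in $F$ on which the isotropy group acts faithfully. Then there are rational Legendrian orbicurves $C$ through $P$ and $P'$ with these tangents, such that $C\cap Z\subset\{P,P'\}$ and $L\cdot C$ is arbitrarily large.
\end{prop}

\begin{proof}
\emph{Step 1: three arcs.} In the chart at $P$, choose Darboux coordinates in which the given line is the $x$-axis. The invariant Legendrian germs tangent to it are $y=f(x)$, $z=\int f$, where $f$ is an eigenfunction of the appropriate weight vanishing to order at least two. They pass through a general point of the chart in a general direction of $F$. So a general one is not contracted in $X_0$, meets the locus where $X\dashrightarrow X_0$ is an isomorphism, and has no lift to $\PP^3$ lying in a plane through one of the lines $\Pi_g$. Its image is an arc $\delta_0$ in $X$. Choose $\delta_1$ at $P'$ in the same way.

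Let $g\in G$ be the monodromy of the covering by $\PP^3$ around the centre of $\delta_0$, let $e$ be its order, and put $\zeta=e^{2\pi i/e}$. Then $\delta_0(t^e)$ lifts to a Legendrian arc $\gamma_0(t)$ in $\PP^3$ with $\gamma_0(\zeta t)=g\gamma_0(t)$. As $P'$ is free, $\delta_1$ itself lifts to an arc $\gamma_1$.

Every element of $S_5$ is conjugate to a power of a generator of the inertia group over $E_4$, $E_5$ or $E_6$. At a general point of such a divisor there are Darboux coordinates in which it is $\{y=0\}$. So there are smooth Legendrian arcs meeting it with any prescribed multiplicity. Hence we can choose a smooth Legendrian arc $\delta_\infty$, general in the above sense and centred at a point $P''\notin Z\cup\{P,P'\}$, such that $\delta_\infty(s^e)$ has a lift with $\gamma_\infty(\zeta^{-1}s)=g\gamma_\infty(s)$. We add $P,P',P''$ to $Z$.

\emph{Step 2: Bryant's correspondence.} Write $V=U\oplus U^*$ with $\tilde g$-invariant Lagrangian summands, so that $\Pi_g=\PP(U^*)$. Let
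\[
 S=\{(p,h)\in(U\setminus0)\times\CC\}/\CC^*,
\]
where $\CC^*$ acts with weights $(1,2)$, and put $B=\PP(T^*S)$. A point of $B$ over $(p,h)$ is represented by a covector $\tau\,\ud h-\langle q,\ud p\rangle$ with $\langle q,p\rangle=2\tau h$. Sending it to $[\tau p:q]$ defines a morphism $B\to\PP^3$. It is a contact isomorphism from the complement of $D=\{\tau=0\}$ onto $\PP^3\setminus\Pi_g$, with inverse given by $h=\frac12\langle q,p\rangle$. It contracts $D$ onto $\Pi_g$. Since $\langle q,\tau p\rangle=2\tau^2h$, near a general point of $D$ it is the blow-up of $\Pi_g$ with $a=1$.

Consider the meromorphic map $\psi\colon B\dashrightarrow X$. We claim that there is an algebraic subset $B'\subset B$ of dimension at most one, outside which $\psi$ is holomorphic with values in $X\setminus Z$, and is locally either an isomorphism or the composition of $B\to\PP^3$ with an isomorphism. Away from $D$ this follows from admissibility. At a general point of $D$ it follows from (c) if $g$ has order six, and from the assumptions on marked curves otherwise. In particular, the set
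\begin{equation}\label{equ_double}
 \{(b_1,b_2)\in(B\setminus B')^2:\psi(b_1)=\psi(b_2)\}
\end{equation}
has dimension three.

\emph{Step 3: a linear family of curves.} Given functions $p(t)$ and $h(t)$ whose Wronskian $w=p\wedge\dot p$ is not identically zero, define $q(t)$ by
\begin{equation}\label{equ_bryant}
 \langle q,p\rangle=2h,\qquad\langle q,\dot p\rangle=\dot h.
\end{equation}
Then $[p:q]$ is a Legendrian curve, the image of the conormal lift of $(p,h)$ to $B$. Each of our three arcs arises in this way: lift it to $(p_i,q_i)\in V\setminus0$, and put $h_i=\frac12\langle q_i,p_i\rangle$. The Wronskians are nonzero by the choices in Step~1.

Normalise the lifts of $\gamma_0$ and $\gamma_\infty$ by setting an eigencoordinate equal to one. Then, for some $c\in\CC^*$,
\begin{equation}\label{equ_equivariant}
 p_0(\zeta t)=c\,\tilde g\,p_0(t),\qquad h_0(\zeta t)=c^2h_0(t).
\end{equation}
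For $d$ in a suitable residue class modulo $e$, the pair $(t^dp_\infty(1/t),\,t^{2d}h_\infty(1/t))$ obeys the same rule. Fix a large $N$, and then take $d\gg N$ in this class. Let $\mathcal A$ be the affine space of pairs of polynomials $(p,h)$, of degrees at most $d$ and $2d$, such that
\begin{itemize}
 \item $(p,h)$ obeys \eqref{equ_equivariant};
 \item $(p,h)$ agrees to order $N$ with $(p_0,h_0)(t)$ at $t=0$, and with $(p_1,h_1)(t-1)$ at $t=1$;
 \item $(t^{-d}p,t^{-2d}h)$ agrees to order $N$ with $(p_\infty,h_\infty)(1/t)$ at $t=\infty$.
\end{itemize}
Each element of $\mathcal A$ gives an equivariant Legendrian map $\PP^1\to\PP^3$, and hence a Legendrian map $\PP^1/\mu_e\to X$. Solving \eqref{equ_bryant} and passing to $X$ lose only a bounded number of orders of approximation, because our arcs meet the locus where these operations are holomorphic. So for large $N$ the three branches at $t=0,1,\infty$ agree to high order with $\delta_0,\delta_1,\delta_\infty$. In particular, they are smooth in the charts and have the prescribed tangents.

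\emph{Step 4: general position.} Put $T=\CC^*\setminus\mu_e$. In an eigenbasis, each coordinate of $(p,h)$ is a monomial times a polynomial in $t^e$. So for large $d$ the $2$-jets of $(p,h)\in\mathcal A$ can be prescribed arbitrarily at any two points of $T$ with distinct $e$-th powers.

Each of the following conditions has codimension at least two in the space of jets at one point: $p$ vanishes; the map to $S$ is not immersive; its lift to $B$ lies in $B'$; the lift meets $D=\{w=0\}$ nontransversally. Therefore a general element of $\mathcal A$ satisfies none of them anywhere on $T$. It then defines an immersion $T\to X\setminus Z$. At the points of $D$ this holds because $\tau p$ has a simple zero.

Likewise, \eqref{equ_double} has codimension three, while pairs of points of $T$ depend on two parameters. So for a general element of $\mathcal A$ the map $T/\mu_e\to X\setminus Z$ is injective. Its closure $C$ is a rational Legendrian orbicurve, meeting the enlarged set $Z$ only in $P,P',P''$.

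\emph{Step 5: the degree.} The curve $[wp:wq]$ in $\PP^3$ has degree $3d-O(1)$, and the contact bundle of $\PP^3$ is $\cO(2)$. Along this curve, the contact bundles of $\PP^3$ and $X$ differ by a fixed amount at $0$, $\mu_e$ and $\infty$. They differ by at most one at each of the at most $2d$ points of $T$ mapped to $D$, and agree elsewhere. Hence $e\,(L\cdot C)\ge4d-O(1)$, which tends to infinity with $d$.
\end{proof}

When using the proposition we always take the degree so large that $C$ is not a marked curve.

\begin{cor}\label{cor_exchange}
Let $X$ be admissible and let $r,b\ge2$ be coprime. Let $P$ be a point of type $[r;b]$, and $P'$ a free point of type $[b;r]$. Then there is an admissible orbifold with the following properties.
\begin{enumerate}
 \item The points $P,P'$ are replaced by points of types $[r-1;b]$ and $[b-1;r]$. The other special points are unchanged.
 \item The singular curves of $X$ survive. The number $m$ increases for those through $P$ or $P'$, and is unchanged for the others.
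 \item The new singular curves are rational. They are long clean curves of order two, together with one curve of order $\gcd(r-1,b-1)$ if this number exceeds one.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop_curves} with $Z=\Sing X$, a direction of weight $b$ at $P$, and a direction of weight $r$ at $P'$. We get $C\simeq\PP(r,b)$ with $L|_C\simeq\cO(j)$ and $j>0$. At $P$ the isotropy group acts on the tangent line of $C$ as it does on $L^b$. Since $TC=\cO(r+b)$, this means that $jb\equiv b\pmod r$, so $j\equiv1\pmod r$. Similarly $j\equiv1\pmod b$. Hence
\[
 L\cdot C=\tfrac1{rb}+i\qquad\text{for an integer }i\ge0.
\]
If $i>0$, apply Proposition~\ref{prop_curves} again, with $Z=\Sing X\cup C$. It gives a smooth rational Legendrian curve of positive degree in the smooth locus, meeting $C$ once, with a different tangent. Blow it up. By Lemma~\ref{lem_curve_blowup}, this lowers $i$ by one and creates a long clean curve of order two, disjoint from $C$. After $i$ such steps $L|_C\simeq\cO(1)$, and we flip $C$ by Proposition~\ref{prop_flip}.
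\end{proof}

\subsection{The descent}\label{sect_descent}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
We start from $X_1$ and stay among admissible orbifolds. We first note which free points can be created at will. By \eqref{tab_blowups}, blow-ups over a general point produce a free point of type $[3;2]$, or of type $[5;3]$, or a pair of types $[5;2]$ and $[3;2]$, and no other singularities. To produce a free point of type $[a;0]$, take a smooth rational Legendrian curve of degree at least $a-1$ in the smooth locus, through a general point, and blow it up $a-1$ times. By Lemma~\ref{lem_curve_blowup} we get a long clean curve of order $a$, whose general point is free.

\emph{Stage 1: special points.} Given a special point $P$, create a partner $P'$ and apply Corollary~\ref{cor_exchange} according to the following table.
\[
\begin{array}{c|c|c|c}
 (r,b)&P&P'&\text{new points}\\ \hline
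 (8,5)&[8;5]&[5;3]&[7;3],\ [4;0]\\
 (8,3)&[8;3]&[3;2]&[7;3],\ [2;0]\\
 (7,5)&[7;3]&[5;2]&[6;2],\ [4;2]\\
 (6,5)&[6;2]&[5;0]&[5;0],\ [4;2]\\
 (5,4)&[5;2]&[4;0]&[4;0],\ [3;2]\\
 (4,3)&[4;2]&[3;0]&[3;0],\ [2;0]\\
 (3,2)&[3;2]&[2;0]&[2;0],\ \text{smooth}
\end{array}
\]
The entries use the identity $[r;b]=[r;1-b]$. All special points of $X_1$ occur in the second column. Each step replaces a special point by special points with smaller isotropy groups, which again occur in the second column. This includes the extra point $[3;2]$ created along with the partner in the third row. So after finitely many steps no special points remain.

All singular curves are now clean and rational. Each is either long or of order two or four. Indeed, this holds on $X_1$, the number $m$ never decreases in this stage, and the only new singular curves not known to be long are the flipped curves of order two in the third row.

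\emph{Stage 2: short curves.} Let $\Lambda$ be a singular curve of order $a\in\{2,4\}$ which is not long. A point $P\in\Lambda$ has type $[a;0]=[a;a+1]$. Create a free point of type $[a+1;2]=[a+1;a]$, and apply Corollary~\ref{cor_exchange} with $(r,b)=(a,a+1)$. The new points have types $[a-1;2]$ and $[a;0]$.

If $a=2$, there are no special points afterwards. If $a=4$, there are two, both of type $[3;2]$, and we remove them by the last row of the table. In either case all singular curves are again clean, and the new ones are long and rational. The integer $m(\Lambda)$ has increased, while $m$ is unchanged for the other old curves. After finitely many repetitions all singular curves are long.

\emph{Stage 3: long curves.} The singular locus is now a disjoint union of clean, long, rational curves. Removing them one by one with Proposition~\ref{prop_removal}, we obtain a compact contact manifold equivalent to $X_0$.
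\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $X$ be the manifold given by Theorem~\ref{thm_smooth}. Item \ref{item_rational} follows from Proposition~\ref{prop_rational}, and item \ref{item_two} from Theorem~\ref{thm_rigid}. By \ref{item_two}, $X$ is not equivalent to $\PP^3$, which has infinitely many contact automorphisms. By Theorem~\ref{thm_rigid}, it is not equivalent to any $\PP(T^*M)$. Finally, a compact K\"ahler contact manifold equivalent to $X$ would be Moishezon, hence projective, and Theorem~\ref{thm_projective} leaves no other possibility.
\end{proof}

\end{document}
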